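\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Poly}{Poly}
\DeclareMathOperator{\TV}{TV}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Higher order uniformity via van der Corput's method]{Higher order uniformity of the primes in intervals of length $X^{3/5+\eps}$ via van der Corput's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

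\begin{document}

\begin{abstract}
We give a simpler proof of the theorem of Matom\"aki, Pandey, Pliego, Ter\"av\"ainen and Wang that the von Mangoldt function minus its Cram\'er model is Gowers uniform in every interval $(X,X+H]$ with $X^{3/5+\eps}\leq H\leq X$.

Their proof uses the large value estimates of Guth--Maynard and Chen--Gupta--Li and a piecewise linear optimisation. We replace these by an elementary power saving for the mean square of a zeta sum times an arbitrary Dirichlet polynomial, over a short interval at large height. It comes from cutting the expanded square into lattice lines and applying van der Corput's estimate on each line.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Higher order uniformity results}
Let $\Lambda$ be the von Mangoldt function, and let
\[
\Lambda_X^\sharp(n)=\frac{\cP(R)}{\varphi(\cP(R))}\1_{(n,\cP(R))=1},\qquad R=\exp(\log^{1/10}X),\qquad \cP(R)=\prod_{p<R}p,
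\]
be its Cram\'er model. Matom\"aki, Shao, Tao and Ter\"av\"ainen \cite{MSTT} showed that $\Lambda-\Lambda_X^\sharp$ is Gowers uniform in intervals of length $X^{5/8+\eps}$. Matom\"aki, Pandey, Pliego, Ter\"av\"ainen and Wang \cite[Theorem 1.1]{MPPTW} recently lowered the exponent to $3/5$. We give a simpler proof of their theorem.

\begin{theorem}[Gowers uniformity]\label{thm:gowers}
Fix an integer $s\geq1$ and $\eps>0$. As $X\to\infty$,
\[
\|\Lambda-\Lambda_X^\sharp\|_{U^s(X,X+H]}=o(1)
\]
uniformly in the range $X^{3/5+\eps}\leq H\leq X$.
\end{theorem}

We deduce it from the following estimate, which contains \cite[Theorem 1.2]{MPPTW}.

\begin{theorem}[Discorrelation with nilsequences]\label{thm:nil}
Let $f$ be $\mu$ or $\Lambda-\Lambda_X^\sharp$, where $X\geq3$. Let $\eps>0$, $0<\delta<1/2$ and $X^{3/5+\eps}\leq H\leq X$. Suppose that the filtered nilmanifold $G/\Gamma$ has degree at most $d$ and dimension at most $D$, and that its complexity and the Lipschitz norm of $F\colon G/\Gamma\to\mathbb C$ are at most $1/\delta$. Then, for all $g\in\Poly(\Z\to G)$ and $A>0$,
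\[
\Big|\sum_{X<n\leq X+H}f(n)F(g(n)\Gamma)\Big|^*\ll_{A,\eps,d,D}\delta^{-2}\frac{H}{\log^AX}.
\]
\end{theorem}

\textbf{Remarks.}
\begin{enumerate}
\item The paper \cite{MPPTW} also proves cancellation of $\mu$ in intervals of length $X^{19/35+\eps}$. That is a separate theorem, and we do not reprove it.
\item Ter\"av\"ainen \cite{Ter} has a quantitative form of Theorem~\ref{thm:gowers} with exponent $5/8$. For linear phases, Pliego and Wang \cite{PW} go below $3/5$ by using the Guth--Maynard method.
\end{enumerate}

\subsection{The new ingredient}
Like \cite{MPPTW}, we start from Heath-Brown's identity and the inverse theorems of \cite{MSTT}. These leave one task, which is to show that a Type II sum does not correlate with $n^{iT}$ when $T$ is a large power of $X$. By Perron's formula, one must save an arbitrary power of $\log X$ in
\begin{equation}\label{eq:task}
\int_{T-U}^{T+U}|\cD_1(t)\cdots\cD_k(t)|\dd t,\qquad \cD_j(t)=\sum_{n\sim N_j}\frac{a_j(n)}{n^{1+it}},
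\end{equation}
where $N_1\cdots N_k\asymp X$ and $U$ is slightly less than $X^{2/5}$. The mean value theorem bounds \eqref{eq:task} by $\log^{O(1)}X$, so any power saving is enough.

In \cite{MPPTW} the factors are grouped into three polynomials with general coefficients. The proof then combines the large value estimates of \cite{GM,CGL}, the Baker--Harman--Pintz trilinear estimate, a mean value theorem for sparse sets, and a piecewise linear optimisation. We use none of these. Our proof has two cases.
\begin{itemize}
\item If every $N_j$ is at most $U^{3/5}$, then Huxley's large value estimate and H\"older's inequality suffice.
\item If some $N_j$ exceeds $U^{3/5}$, then $\cD_j$ is a zeta sum. Proposition~\ref{prop:key} shows that a zeta sum longer than $U^{1/2+\kappa}$ gives a power saving in the mean value theorem, however large a power of $X$ the height $T$ is.
\end{itemize}
The saving has a simple source. On expanding the square, the two variables of the zeta sum are confined to a strip of area $N_j^2/U$. This is a power of $X$, so the lattice points in the strip lie on long progressions, and the phase oscillates along them.

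The first case is a moment version of the arguments of Huxley \cite{Hux} and Heath-Brown \cite{HB} for the exponent $7/12$. At height $T\asymp U$, the threshold $U^{1/2}$ is familiar from the functional equation. Cutting a thin region into progressions by rational approximation is also a known device: see \cite{HuxBook}, and the treatment of Type $I_2$ sums in \cite{MSTT}, which is the closest precedent. What we believe to be new is its use after Cauchy--Schwarz in a Type II sum. The reductions in Section~\ref{sec:unif} follow \cite{MSTT,MPPTW}, and small $T$ is handled as in \cite{MRSTT}.

\subsection{Plan for the paper}
Section~\ref{sec:classical} contains the classical estimates we need, and Section~\ref{sec:key} proves Proposition~\ref{prop:key}. Section~\ref{sec:unif} proves the two theorems, with \eqref{eq:task} bounded in Proposition~\ref{prop:high}.

\subsection{Limiting cases}
In \cite{MPPTW}, four factors of length $X^{1/4}$ form a limiting case at $U=X^{2/5}$. At large height this case is not limiting for us. Proposition~\ref{prop:key} gives, for some $\eta>0$,
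\[
\int_{T-U}^{T+U}\Big|\sum_{n\sim X^{1/4}}n^{-1-it}\Big|^4\dd t\ll X^{-\eta}
\qquad(X^\eps\leq U\leq X^{1/2-\eps},\quad X^\eps U\leq|T|\leq X^{O(1)}).
\]
We still cannot lower the exponent $3/5$, because below it five factors of length $X^{1/5}$ are covered by none of the inverse theorems of \cite{MSTT}.

\subsection{Notation}
We write $e(x)=e^{2\pi ix}$ and $\cL=\log X$, and $n\sim N$ means $N\leq n<2N$. We assume that $X$ is large. Implied constants may depend on all parameters that are called fixed. Nilmanifold terminology is that of \cite[Section 2.3]{MSTT}.

The symbol $|\sum_{n\in I}u(n)|^*$ denotes the maximum of $|\sum_{n\in P}u(n)|$ over arithmetic progressions $P\subseteq I$. We define $\|v\|_{\TV(I;q)}$ by adding the supremum and the total variation of $v$ on each residue class modulo $q$ in $I$, and summing over the classes. Summation by parts gives
\begin{equation}\label{eq:TV}
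\Big|\sum_{n\in I}u(n)v(n)\Big|^*\ll\|v\|_{\TV(I;q)}\Big|\sum_{n\in I}u(n)\Big|^*.
\end{equation}
For real $f$, the Gowers norms are given by
\[
\|f\|_{U^s(\Z)}^{2^s}=\sum_{x\in\Z,\ \mathbf h\in\Z^s}\ \prod_{\omega\in\{0,1\}^s}f(x+\omega\cdot\mathbf h),\qquad
\|f\|_{U^s(I)}=\frac{\|f\1_I\|_{U^s(\Z)}}{\|\1_I\|_{U^s(\Z)}}.
\]
Note that $\|\1_I\|_{U^s(\Z)}^{2^s}\asymp|I|^{s+1}$.

\section{Classical estimates for Dirichlet polynomials}\label{sec:classical}

We quote the mean value theorem and Huxley's estimate from \cite[Theorem 9.1 and Corollary 9.9]{IK}, and van der Corput's estimate from \cite[Theorem 2.9]{GK}.

\begin{lemma}[Mean and large values]\label{lem:MV}
Let $\cD(t)=\sum_{m\leq M}c_mm^{-it}$ and $\Sigma=\sum|c_m|^2$, and let $\cI$ be any interval of length $2U\geq2$. Then $\int_\cI|\cD|^2\ll(M+U)\Sigma$. The set of $t\in\cI$ with $|\cD(t)|\geq V$ has measure
\[
\ll(\Sigma MV^{-2}+\Sigma^3MUV^{-6})\log^6(2MU).
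\]
\end{lemma}

\begin{lemma}[Van der Corput]\label{lem:vdC}
For each fixed $C\geq1$ there are $\eta_0\in(0,1)$ and $j_0\in\mathbb N$ with the following property. Let $L\geq1$ and $0<\Theta\leq L^C$. If $\psi$ is a smooth real function on an interval $J$ of length at most $L$, and $|\psi^{(j)}|\asymp\Theta L^{-j}$ on $J$ for $1\leq j\leq j_0$, then
\[
\sum_{k\in J}e(\psi(k))\ll L^{1-\eta_0}+L/\Theta.
\]
\end{lemma}

We need one consequence of each lemma.

\begin{lemma}[A moment of a short polynomial]\label{lem:moment}
Fix $c>0$. Let $U\geq2$ and $U^c\leq N\leq U^{3/5}$, and let $\cD(t)=\sum_{n\sim N}a_nn^{-1-it}$ with $|a_n|\leq1$. For every interval $\cI$ of length $2U$,
\[
\int_\cI|\cD(t)|^p\dd t\ll\log^{O(1)}U,\qquad\text{where } p=\frac{12\log U}{5\log N}.
\]
\end{lemma}

\begin{proof}
Choose an integer $k\ll1$ such that $M=N^k=U^\lambda$ with $4/5\leq\lambda\leq6/5$. If $N\geq U^{2/5}$ then $k=2$ will do, and otherwise the exponents of successive powers of $N$ differ by less than $2/5$. Put $r=p/k=12/(5\lambda)\in[2,3]$.

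We have $|\cD^k|\leq1$, and $\cD^k$ has length $O(M)$ and $\Sigma\ll M^{-1}\log^{O(1)}U$. By the two parts of Lemma~\ref{lem:MV}, the set where $|\cD^k|\geq V$ has measure
\[
\ll\big(V^{-2}+U\min\{M^{-1}V^{-2},M^{-2}V^{-6}\}\big)\log^{O(1)}U.
\]
The minimum is at most the weighted geometric mean $M^{-(r+2)/4}V^{-r}$, and $M^{(r+2)/4}=U^{3/5+\lambda/2}\geq U$. So for $V\leq1$ the measure is $\ll V^{-r}\log^{O(1)}U$. Now sum over dyadic $V\in[1/U,1]$. The set where $|\cD^k|<1/U$ contributes $O(1)$.
\end{proof}

\begin{lemma}[Pointwise bound]\label{lem:pointwise}
Fix $A,B\geq1$. Let $X^{1/1000}\leq N\leq X$ and $X^{2/5}\leq|t|\leq X^B$, and let $P\subseteq[N,2N)$ be a progression of modulus $q\leq\cL^A$. Then
\[
\Big|\sum_{n\in P}n^{-1-it}\Big|+\Big|\sum_{n\in P}\mu(n)n^{-1-it}\Big|\ll\cL^{-A}.
\]
\end{lemma}

\begin{proof}
For the first sum, use Lemma~\ref{lem:vdC} with $L=N/q$ and $\Theta=|t|$, and sum by parts. In the second, $r=(n,q)$ is constant on $P$. Write $n=r\ell$ and detect the class of $\ell$ by characters $\chi$ modulo $q/r$. The resulting interval sums of $\mu(r\ell)\chi(\ell)\ell^{-1-it}$ are $O(\cL^{-A})$ by the Vinogradov--Korobov zero-free region and Siegel's theorem \cite[Lemma 3.9(ii)]{MSTT}.
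\end{proof}

\section{A twisted second moment estimate at large height}\label{sec:key}

For the integral below, the mean value theorem gives $U^{o(1)}(U/(MN)+1)$. We save a power in the second term.

\begin{proposition}\label{prop:key}
For fixed $\kappa>0$ and $B\geq1$ there is $\eta>0$ with the following property. Let $U$ be large, and let
\[
U^{1/2+\kappa}\leq N\leq U^B,\qquad 1\leq M\leq U^B,\qquad U\leq|T|\leq U^B.
\]
Let $P\subseteq[N,2N)$ be a progression of modulus $q\leq U^{\kappa/2}$, and let $|c_m|\leq1$. Then
\begin{equation}\label{eq:key}
\int_{T-U}^{T+U}\Big|\sum_{n\in P}\frac1{n^{1+it}}\Big|^2\Big|\sum_{m\sim M}\frac{c_m}{m^{1+it}}\Big|^2\dd t
\ll U^{o(1)}\Big(\frac U{MN}+\frac U{|T|}+U^{-\eta}\Big).
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Expanding the square.} Let $\phi(x)=\max\{0,1-|x|\}$ and $w(u)=(\sin(u/2)/(u/2))^2$. Then $w\gg1$ on $[-1,1]$, and $\int w(u)e^{-iux}\dd u=2\pi\phi(x)$. Insert the weight $w((t-T)/U)$, extend the integral to $\R$ and expand. The left side of \eqref{eq:key} is
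\begin{equation}\label{eq:expand}
\ll\frac U{M^2N^2}\sum_{m,m'\sim M}|S(m,m')|,\qquad
S(m,m')=\sum_{n,n'\in P}\Big(\frac{n'}n\Big)^{iT}\frac{N^2}{nn'}\,\phi\Big(U\log\frac{mn}{m'n'}\Big).
\end{equation}
Only terms with $mn-m'n'\ll MN/U$ contribute.

\textbf{Cutting into lines.} Fix $m,m'$ and put $Q=U^{1/2}$. By Dirichlet's theorem there are coprime integers $a,b$ with $1\leq b\leq Q$ and $|a-bm'/m|\leq1/Q$. Thus $a\asymp b$, and the integer $r=am-bm'$ satisfies $|r|\leq2M/Q$. We sort the pairs $(n,n')$ by the value of $\Delta=an'-bn$. Since $m\Delta=rn'-b(mn-m'n')$, the only lines that contribute have
\begin{equation}\label{eq:Delta}
|\Delta|\ll\frac{|r|N}M+\frac{bN}U.
\end{equation}
As $(a,b)=1$, the points of $P^2$ on one line are $(n,n')=(n_0+kqa,\,n_0'+kqb)$, where $k$ runs over an interval of length at most
\[
L=\frac N{qb}\geq U^{\kappa/2}.
\]

\textbf{Summing along a line.} The line $\Delta=0$ contributes $O(N/b)$. On any other line, $(n'/n)^{iT}=e(\psi(k))$ with
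\[
\psi'(k)=-\frac{Tq\Delta}{2\pi(n_0+kqa)(n_0'+kqb)}.
\]
When we differentiate this by Leibniz's rule, all the terms have the same sign. Hence
\[
|\psi^{(j)}(k)|\asymp_j\Theta L^{-j}\quad(j\geq1),\qquad\text{where }\Theta=\frac{|T\Delta|}{bN}\ll|T|\leq L^{2B/\kappa}.
\]
Both $nn'$ and $n/n'$ are monotonic in $k$, so the remaining weight in $S(m,m')$ has size and total variation $O(1)$. By Lemma~\ref{lem:vdC} and summation by parts, the line contributes
\[
\ll L^{1-\eta_0}+\frac L\Theta\ll U^{-\eta}\frac Nb+\frac{N^2}{|T\Delta|},\qquad\text{where }\eta=\frac{\eta_0\kappa}2.
\]
Summing over the range \eqref{eq:Delta}, we obtain
\begin{equation}\label{eq:S}
S(m,m')\ll\frac Nb+U^{-\eta}\Big(\frac{|r|N^2}{bM}+\frac{N^2}U\Big)+\frac{N^2\log U}{|T|}.
\end{equation}

\textbf{Summing over $m$ and $m'$.} A given pair $(b,r)$ arises from at most $MU^{o(1)}$ pairs $(m,m')$, because $m$ divides the positive integer $bm'+r$. Therefore
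\[
\sum_{m,m'}\frac1b\ll U^{o(1)}M\Big(1+\frac MQ\Big),\qquad
\sum_{m,m'}\frac{|r|}b\ll U^{o(1)}M\Big(\frac MQ\Big)^2=U^{o(1)}\frac{M^3}U.
\]
With \eqref{eq:S}, this bounds \eqref{eq:expand} by
\[
U^{o(1)}\Big(\frac U{MN}+\frac QN+U^{-\eta}+\frac U{|T|}\Big).
\]
Since $Q/N\leq U^{-\kappa}\leq U^{-\eta}$, the proposition follows.
\end{proof}

\section{Higher order uniformity in short intervals}\label{sec:unif}

We use the fundamental lemma of the sieve \cite[Fundamental Lemma 6.3]{IK} in the following form. For each fixed sieve dimension there are weights $|\lambda^\pm_m|\leq1$, supported on the divisors $m<X^{1/10}$ of $\cP(R)$, such that $1*\lambda^-\leq\1_{(\cdot,\cP(R))=1}\leq1*\lambda^+$ and
\[
\sum_m\lambda_m^\pm\rho(m)=\big(1+O(e^{-\sqrt\cL})\big)\prod_{p<R}(1-\rho(p))
\]
for every multiplicative density $\rho$ of that dimension. In particular, if $|I|\geq X^{1/2}$, then
\begin{equation}\label{eq:sharpI}
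\sum_{n\in I}\Big|\Lambda_X^\sharp(n)-\frac{\cP(R)}{\varphi(\cP(R))}(1*\lambda^+)(n)\Big|\ll|I|e^{-\sqrt\cL}.
\end{equation}

We first deduce Theorem~\ref{thm:gowers} from Theorem~\ref{thm:nil} by the usual transference argument. The next lemma is the relative form, due to Dodos and Kanellopoulos \cite[Theorem 5.1]{DK}, of the inverse theorem of Green, Tao and Ziegler \cite{GTZ}. See also \cite[Section 9]{MSTT}.

\begin{lemma}[Relative inverse theorem]\label{lem:inverse}
For $s\geq2$ and $\delta>0$ there is $\eta>0$ with the following property. Let $f,\nu$ be real functions on an interval $J$ of integers, with $|f|\leq\nu$, $\|\nu-1\|_{U^{2s}(J)}\leq\eta$ and $\|f\|_{U^s(J)}\geq\delta$. Then $|\sum_{n\in J}f(n)F(g(n)\Gamma)|\geq\eta|J|$ for some nilsequence of degree at most $s-1$ whose dimension, complexity and Lipschitz norm are at most $1/\eta$.
\end{lemma}

Let $\Lambda'$ be the restriction of $\Lambda$ to the primes, and let $W=\prod_{p\leq w}p$.

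\begin{lemma}[Majorant]\label{lem:majorant}
Fix $k\geq2$. Let $\eta>0$, let $w$ be large in terms of $\eta$, and let $X$ be large in terms of $w$. Suppose that $(b,W)=1$ and that $J$ is an interval of at least $X^{1/2}$ integers with $WJ+b\subseteq(X,2X]$. Then there is $\nu\geq0$ on $J$ such that
\[
\|\nu-1\|_{U^k(J)}\leq\eta,\qquad \frac{\varphi(W)}W(\Lambda'+\Lambda_X^\sharp)(Wn+b)\ll_k\nu(n).
\]
\end{lemma}

\begin{proof}
We may majorise the two terms separately and take the average. For $\Lambda'$ the assertion is the sieve majorant of \cite[Appendix D]{GTlin}, in the short interval form proved in \cite[Section 9]{MSTT}.

For the model, take $\nu(n)=\frac{\varphi(W)}W\Lambda_X^\sharp(Wn+b)$ itself. Given $\Omega\subseteq\{0,1\}^k$, sieve the products $\prod_{\omega\in\Omega}(W(x+\omega\cdot\mathbf h)+b)$, where $(x,\mathbf h)$ runs over the cubes in $J$. These cubes are the lattice points of a convex body of diameter $O(|J|)$, so the remainder to modulus $m$ is $O(m|J|^k)$. Any two of the forms $x+\omega\cdot\mathbf h$ are linearly independent modulo every prime, so $\rho(p)=|\Omega|/p+O(p^{-2})$ for $p>w$. By the fundamental lemma, the mean of $\prod_{\omega\in\Omega}\nu(x+\omega\cdot\mathbf h)$ is $1+O(1/w)+o(1)$. Expanding $\|\nu-1\|_{U^k(J)}^{2^k}$ gives the claim.
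\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gowers} assuming Theorem~\ref{thm:nil}]
The case $s=1$ is Theorem~\ref{thm:nil} with $F=1$, so let $s\geq2$. Put $I=(X,X+H]$ and $f=\Lambda'-\Lambda_X^\sharp$. There are $O(X^{1/2})$ proper prime powers in $I$. Hence $\|\Lambda-\Lambda'\|_{U^s(I)}=o(1)$, and Theorem~\ref{thm:nil} holds for $f$.

Given $\delta>0$, take $\eta$ from Lemma~\ref{lem:inverse}, and then take $w$ from Lemma~\ref{lem:majorant} with $k=2s$. For $b\in\Z$ let
\[
f_b(n)=\frac{\varphi(W)}W(f\1_I)(Wn+b),\qquad J_b=\{n:Wn+b\in I\}.
\]
For large $X$ we have $f_b=0$ unless $(b,W)=1$, and in that case $|f_b|\leq C\nu$ with $C=C(s)$. If $\|f_b\|_{U^s(J_b)}\geq C\delta$, then Lemma~\ref{lem:inverse} gives
\[
\Big|\sum_{\substack{m\in I\\ m\equiv b\ (\mathrm{mod}\ W)}}f(m)F\Big(g\Big(\frac{m-b}W\Big)\Gamma\Big)\Big|\gg_{s,\delta}H.
\]
Here $g$ is extended to real arguments by its Taylor expansion, so that $m\mapsto g((m-b)/W)$ is a polynomial sequence. For large $X$ this contradicts Theorem~\ref{thm:nil}. Thus $\|f_b\|_{U^s(J_b)}<C\delta$ for all $b$.

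Now split the sum defining $\|f\1_I\|_{U^s(\Z)}^{2^s}$ according to the class of $(x,\mathbf h)$ modulo $W$. By the Gowers--Cauchy--Schwarz inequality, each class contributes
\[
\ll_s(W/\varphi(W))^{2^s}\delta^{2^s}(H/W)^{s+1}.
\]
A class contributes nothing unless every $x+\omega\cdot\mathbf h$ is coprime to $W$. The number of such classes is
\[
W^{s+1}\prod_{p\leq w}\Big(1-\frac{2^s}p+O_s(p^{-2})\Big)\ll_sW^{s+1}\Big(\frac{\varphi(W)}W\Big)^{2^s}.
\]
So $\|f\|_{U^s(I)}\ll_s\delta$ for large $X$, and $\delta$ was arbitrary.
\end{proof}

\subsection{Combinatorial decomposition}
By a \emph{component} we mean a convolution $h=a_1*\cdots*a_k$ with $k\leq12$ and the following properties. Each $a_j$ is $\1_{J_j}$ or $\mu\1_{J_j}$ for an interval $J_j\subseteq[N_j,2N_j)$, and the second form occurs only if $N_j\leq(2X)^{1/6}$. Moreover $N_1\geq\cdots\geq N_k\geq1$ and $N_1\cdots N_k\asymp X$.

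\begin{lemma}[Heath-Brown decomposition]\label{lem:HB}
On $(X,2X]$, each of $\mu$ and $\Lambda$ is a linear combination $\sum c_hh$ of components with $\sum|c_h|\ll\cL^{O(1)}$. Every component is of one of the following types.
\begin{enumerate}[leftmargin=3em]
\item[$(I)$] $N_1\gg X^{2/5}$, and $a_1$ is an indicator function.
\item[$(I_2)$] $N_1N_2\gg X^{3/5}$, and $a_1,a_2$ are indicator functions.
\item[$(II)$] The indices split into two sets, on each of which $\prod N_j\gg X^{2/5}$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $z=(2X)^{1/6}$, Heath-Brown's identity \cite[(13.38)]{IK} states that on $[1,2X]$
\[
\mu=\sum_{j=1}^6(-1)^{j-1}\binom6j(\mu\1_{[1,z]})^{*j}*1^{*(j-1)}.
\]
For $\Lambda=\mu*\log$, write also $\log n=\sum_{2\leq\ell\leq2X}\1_{n\geq\ell}\log\frac\ell{\ell-1}$. Splitting all variables dyadically gives the first claim.

Put $Z=N_1\cdots N_k$. If $N_1\geq Z^{2/5}$, then $h$ has Type $I$. If not, but $N_1N_2\geq Z^{3/5}$, then $N_2>Z^{1/5}$ and $h$ has Type $I_2$. Otherwise let $j\geq2$ be least with $N_1\cdots N_j\geq Z^{2/5}$. If $j>2$, then $N_j\leq(N_1N_2)^{1/2}<Z^{1/5}$. So $N_1\cdots N_j<Z^{3/5}$ whether $j=2$ or $j>2$, and $h$ has Type $II$.
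\end{proof}

\subsection{Twists by $n^{iT}$}
From now on $0<\eps\leq1/100$ is fixed, $f$ is $\mu$ or $\Lambda-\Lambda_X^\sharp$, and
\begin{equation}\label{eq:I}
I=(Y,Y+H]\subseteq(X,2X],\qquad X^{3/5+\eps}\leq H\leq2X^{3/5+\eps}.
\end{equation}

\begin{lemma}[Low frequencies]\label{lem:low}
If $|T|\leq X^{0.41}$, then $|\sum_{n\in I}f(n)n^{iT}|^*\ll H\cL^{-A}$ for every fixed $A$.
\end{lemma}

\begin{proof}
Cut $I$ into intervals $J=(y,y+L]$ with $L\asymp X^{0.59}$. On each, $n^{iT}$ has total variation $O(1)$. So by \eqref{eq:TV} it suffices to show that $|\sum_{n\in J}f(n)|^*\ll L\cL^{-A}$. As $0.59>7/12$, this holds for $\mu$ and for $\Lambda-\Lambda_y^\sharp$ by Huxley's theorem, in the form \cite[Theorem 3.1(i)]{MSTT}.

It remains to compare $\Lambda_y^\sharp$ with $\Lambda_X^\sharp$. Progressions of modulus $q>\cL^{A+1}$ contribute $O(L\cL^{-A})$ trivially. For smaller $q$, the fundamental lemma shows that the sum of either model over a class $a\bmod q$ in an interval $J'\subseteq J$ is $\1_{(a,q)=1}|J'|/\varphi(q)+O(L\cL^{-A})$.
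\end{proof}

\begin{proposition}[High frequencies]\label{prop:high}
Fix $A,B\geq1$. If $h$ is a component of Type $II$ and $X^{0.41}\leq|T|\leq X^B$, then $|\sum_{n\in I}h(n)n^{iT}|^*\ll H\cL^{-A}$.
\end{proposition}

\begin{proof}
Consider a progression of modulus $q$ in $I$. Shiu's bound \cite{Shiu} gives $\sum_{n\in I}h(n)^2\ll H\cL^{O(1)}$, so by Cauchy--Schwarz we may assume that $q\leq\cL^{O(1)}$. Split each variable of the convolution into classes modulo $q$. This leaves at most $q^{12}$ interval sums $\sum_{u<n\leq v}(a_1'*\cdots*a_k')(n)n^{iT}$, where $(u,v]\subseteq I$ and $a_j'$ is the restriction of $a_j$ to one class.

Put $U=X^{2/5-\eps/2}$ and $\cD_j(t)=\sum_na_j'(n)n^{-1-it}$, so that $|\cD_j|\leq1$. By Perron's formula, each interval sum equals
\[
\frac1{2\pi}\int_{-U}^U\frac{v^{1+it}-u^{1+it}}{1+it}\prod_{j\leq k}\cD_j(t-T)\dd t+O\Big(\frac{X^{1+o(1)}}U\Big).
\]
The fraction in the integral has modulus at most $H$, and the error is at most $HX^{-\eps/2+o(1)}$. With $\cI=[-T-U,-T+U]$, it is therefore enough to prove that
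\begin{equation}\label{eq:goal}
\int_\cI|\cD_1(t)\cdots\cD_k(t)|\dd t\ll\cL^{-A'}\qquad\text{for every fixed }A'.
\end{equation}

\textbf{Case 1: $N_1>U^{3/5}$.} Then $N_1>(2X)^{1/6}$, so $a_1'$ is the indicator function of a progression. Let $\cJ$ and $\cJ'$ be the two sets of indices in $(II)$, with $1\in\cJ$. The product of the $\cD_j$ over $\cJ'$ has length $\gg U$, so the integral of its squared modulus is at most $X^{o(1)}$ by Lemma~\ref{lem:MV}.

The product over $\cJ\setminus\{1\}$ is a sum of $O(1)$ polynomials $\sum_{m\sim M}c_mm^{-1-it}$ with $|c_m|\leq X^{o(1)}$ and $MN_1\gg X^{2/5}$. Proposition~\ref{prop:key} with $\kappa=1/10$ therefore gives
\[
\int_\cI\prod_{j\in\cJ}|\cD_j(t)|^2\dd t\ll X^{o(1)}\big(X^{-\eps/2}+X^{-1/100}+U^{-\eta}\big).
\]
By Cauchy--Schwarz, \eqref{eq:goal} holds with a power saving.

\textbf{Case 2: $N_1\leq U^{3/5}$.} Let $\cJ$ be the set of $j$ with $N_j\geq X^{1/1000}$, and bound the other factors by $1$. For $j\in\cJ$ put $p_j=12\log U/(5\log N_j)$. Since $\prod_{j\in\cJ}N_j\geq X^{0.98}$,
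\[
\sigma:=\sum_{j\in\cJ}\frac1{p_j}\geq\frac5{12}\cdot\frac{0.98}{0.4}>1.02.
\]
H\"older's inequality and Lemma~\ref{lem:moment} give
\[
\int_\cI\prod_{j\in\cJ}|\cD_j|^{1/\sigma}\leq\prod_{j\in\cJ}\Big(\int_\cI|\cD_j|^{p_j}\Big)^{1/(\sigma p_j)}\ll\cL^{O(1)}.
\]
By Lemma~\ref{lem:pointwise}, the remaining factor $\prod_{j\in\cJ}|\cD_j|^{1-1/\sigma}$ saves any fixed power of $\cL$ throughout $\cI$. This proves \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nil}}
Fix $d$ and $D$. Call a nilsequence $F(g(n)\Gamma)$ \emph{admissible} if it has degree at most $d$, dimension at most $D$, and complexity and Lipschitz norm at most $\cL^{O(1)}$. Exponents $O(1)$ in a conclusion may depend on those in the hypotheses. We say that $g$ has a \emph{horizontal obstruction} if there is a non-trivial horizontal character $\theta$ whose Lipschitz norm and $\|\theta\circ g\|_{C^\infty(I)}$ are both at most $\cL^{O(1)}$.

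We quote two results. The first collects standard facts from \cite[Section 2]{MSTT} (see Proposition 2.9 and Lemma 2.11 there) and \cite[Appendix A]{GTnil}.

\begin{lemma}\label{lem:nilfacts}
Let $F(g(n)\Gamma)$ be admissible.
\begin{enumerate}[label=(\roman*)]
\item For each fixed $E$, up to a uniform error $O(\cL^{-E})$, the function $F$ is a sum of $\cL^{O(1)}$ functions $F_\xi$ of Lipschitz norm $\cL^{O(1)}$. Each has a central frequency $\xi\colon Z(G)\to\R$ of size $\cL^{O(1)}$, meaning that $F_\xi(zx)=e(\xi(z))F_\xi(x)$ for $z\in Z(G)$. It descends to an admissible nilsequence on the quotient by $\ker\xi$.
\item If $g$ has a horizontal obstruction, then $g=g_1g'g_2$ with polynomial factors as follows. The sequence $g'$ takes values in a connected normal $\cL^{O(1)}$-rational subgroup $G'$ of codimension one. On $I$ we have $d_G(g_1(n),1)\leq\cL^{O(1)}$ and $d_G(g_1(n),g_1(n-1))\leq\cL^{O(1)}/H$. The sequence $g_2(n)\Gamma$ has period at most $\cL^{O(1)}$, and its values have representatives with rational coordinates of height at most $\cL^{O(1)}$.
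\end{enumerate}
\end{lemma}

The second is \cite[Theorem 4.2]{MSTT}, with the parameter $\delta$ there equal to $\cL^{-O(1)}$.

\begin{theorem}[Inverse theorems]\label{thm:MSTT}
Let $\alpha,\beta$ be supported on $[1,O(X)]$ and bounded by $d_{12}(n)\cL$, and let $\beta_1,\beta_2$ be indicator functions of intervals. Let $h$ and $H_0$ be given by one of the rows
\[
\begin{array}{llll}
(I)&h=\alpha*\beta_1,&\operatorname{supp}\alpha\subseteq[1,M],&H_0=M;\\
(I_2)&h=\alpha*\beta_1*\beta_2,&\operatorname{supp}\alpha\subseteq[1,M],&H_0=X^{1/3}M^{2/3};\\
(II)&h=\alpha*\beta,&\operatorname{supp}\alpha\subseteq[M^-,M^+],&H_0=\max\{M^+,X/M^-\}.
\end{array}
\]
Suppose that $H\geq X^{\eps/2}H_0$, that $F(g(n)\Gamma)$ is admissible with $F$ of mean zero, and that
\begin{equation}\label{eq:hcorr}
\Big|\sum_{n\in I}h(n)F(g(n)\Gamma)\Big|^*\geq H\cL^{-O(1)}.
\end{equation}
\begin{enumerate}[label=(\roman*)]
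\item In cases $(I)$ and $(I_2)$, $g$ has a horizontal obstruction. The same holds in case $(II)$ if $G$ is non-abelian with one-dimensional centre and $F$ has a non-zero central frequency of size $\cL^{O(1)}$.
\item In case $(II)$, if $F(g(n)\Gamma)=e(\Phi(n))$ for a real polynomial $\Phi$ of degree at most $d$, then there are $|T|\leq\cL^{O(1)}(X/H)^{d+1}$ and $q\leq\cL^{O(1)}$ with $\|e(\Phi(n))n^{-iT}\|_{\TV(I;q)}\leq\cL^{O(1)}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:nil}]
We claim that for $I$ as in \eqref{eq:I}, every admissible nilsequence and every fixed $A$,
\begin{equation}\label{eq:claim}
\Big|\sum_{n\in I}f(n)F(g(n)\Gamma)\Big|^*\ll H\cL^{-A}.
\end{equation}
This implies the theorem. Indeed, we may decrease $\eps$ so that $\eps\leq1/100$, and cut the interval in the theorem into intervals of the form \eqref{eq:I}. If $\delta\geq\cL^{-A-1}$, the nilsequence is admissible. If not, the trivial bound $O(\delta^{-1}H\cL)$ suffices, since $f\ll\cL$.

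We prove \eqref{eq:claim} by induction on $\dim G$. Dimension zero is Lemma~\ref{lem:low} with $T=0$. In positive dimension, Lemma~\ref{lem:nilfacts}(i) lets us assume that $F$ has a central frequency $\xi$. If $\ker\xi$ is non-trivial, we pass to the quotient and use the induction hypothesis. So we may assume that $\dim Z(G)=1$ and $\xi\neq0$, and then $F$ has mean zero.

Suppose that the left side of \eqref{eq:claim} is at least $H\cL^{-A}$. By Lemma~\ref{lem:HB} and \eqref{eq:sharpI}, the bound \eqref{eq:hcorr} holds for some $h$ that is either a component or the Type $I$ sum $\lambda^+*1$. In every case $H_0\ll X^{3/5}$, so Theorem~\ref{thm:MSTT} applies.

\textbf{Case 1: $g$ has a horizontal obstruction.} Factor $g=g_1g'g_2$ by Lemma~\ref{lem:nilfacts}(ii), and let $E$ be a large constant. Split $I$ into $\cL^{O(1)}$ progressions, on each of which $g_2(n)\Gamma$ is a constant $\gamma\Gamma$ and $g_1(n)$ is within $\cL^{-E}$ of a constant $x$. The metric is right-invariant, so on such a progression
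\[
F(g(n)\Gamma)=F\big(x\gamma\cdot\gamma^{-1}g'(n)\gamma\,\Gamma\big)+O(\cL^{-A-2}).
\]
As $G'$ is normal, the main term is a nilsequence on $G'/(G'\cap\Gamma)$. It is admissible because $x$ and $\gamma$ have coordinates of size $\cL^{O(1)}$ (compare \cite[Section 2]{GTmob}). Applying the induction hypothesis on each progression, we find that the left side of \eqref{eq:claim} is $O(H\cL^{-A-1})$, a contradiction.

\textbf{Case 2: there is no such obstruction.} By Theorem~\ref{thm:MSTT}(i), $h$ is a Type $II$ component and $G$ is abelian. Then $G=Z(G)\cong\R$, so $F(g(n)\Gamma)=c\,e(\Phi(n))$ with $|c|\leq\cL^{O(1)}$. By Theorem~\ref{thm:MSTT}(ii) and \eqref{eq:TV}, there is $|T|\leq X^{d+1}$ for which both
\[
\Big|\sum_{n\in I}f(n)n^{iT}\Big|^*\geq H\cL^{-O(1)}\qquad\text{and}\qquad\Big|\sum_{n\in I}h(n)n^{iT}\Big|^*\geq H\cL^{-O(1)}.
\]
If $|T|\leq X^{0.41}$, the first bound contradicts Lemma~\ref{lem:low}. Otherwise the second contradicts Proposition~\ref{prop:high}. This proves \eqref{eq:claim}.
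\end{proof}

\end{document}
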